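\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact Asymptotics of the Volume Spectrum\\ of High-Dimensional Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the volume spectrum $(\omega_p)_{p\ge1}$ of the round sphere $S^{n-1}\subset\R^n$ when the number $p$ of parameters is polynomial in the dimension. The whole spectrum has been computed for the two-sphere, but in higher dimensions only the first few widths are known. Sweepouts by polynomials of degree $d$ show that $\omega_p$ is at most $d$ times the area of the equator for $p$ up to order $n^d$. We prove that the true ratio is $\sqrt d+o(1)$ whenever $n^{d-1}\ll p\ll n^d$. In particular, for every non-integer $\alpha>0$ the ratio at $p=\lfloor n^\alpha\rfloor$ converges to $\sqrt{\lceil\alpha\rceil}$. In this range the widths obey the law $\omega_p\sim|S^{n-1}|\sqrt{\lambda_p/2\pi}$, where $\lambda_p$ is the $p$-th Laplace eigenvalue. The same staircase holds for the Euclidean ball.
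\end{abstract}

\section{Introduction}

The volume spectrum, introduced by Gromov \cite{gromov88,gromov03}, is a nonlinear counterpart of the spectrum of the Laplacian. Its $p$-th term $\omega_p$, called the $p$-width, is the min-max value of the area over topologically nontrivial $p$-parameter families of hypersurfaces. These numbers are the main tool in the proofs of Yau's conjecture on the existence of infinitely many minimal hypersurfaces \cite{mn17,imn,song}.

Their growth on a fixed manifold of dimension $N$ is well understood. Gromov \cite{gromov03} and Guth \cite{guth} showed that $\omega_p$ has order $p^{1/N}$. Liokumovich, Marques and Neves \cite{lmn} proved that $\omega_pp^{-1/N}$ converges. The constants in these results depend on $N$, and the limit is not identified.

Computing the widths is much harder, even on round spheres. Chodosh and Mantoulidis \cite{cm} proved that $\omega_p(S^2)=2\pi\lfloor\sqrt p\rfloor$. For $S^3$ the first few widths were obtained by Nurser \cite{nurser}, building on the proof of the Willmore conjecture \cite{willmore}. For general $S^{n-1}$ the first $n-1$ widths equal the area of the equator. To our knowledge, no later width has been determined in high dimension, either exactly or with vanishing relative error.

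Two standard arguments apply when $n^{d-1}\ll p\ll n^d$ for a fixed integer $d$. We measure areas in units of the equator. The zero sets of all homogeneous polynomials of degree $d$ form a sweepout, and Crofton's formula gives the upper bound $d$ \cite{gromov03,guth}. This value is attained within the family by a union of $d$ equators. In the other direction, the Borsuk--Ulam theorem finds in every sweepout a set whose indicator is orthogonal, after centering, to all polynomials of degree below $d$. Ledoux's semigroup inequality \cite{ledoux} then gives a lower bound of about $0.7\sqrt d$.

In this paper we show that the exact answer is $\sqrt d+o(1)$ for every $d$. This determines the widths of high-dimensional spheres and balls, with vanishing relative error, for all polynomial $p$ outside the transitional windows $p\asymp n^d$. The value $\sqrt d$ is asymptotically the mean nodal area of a random spherical harmonic of degree $d$ \cite{berard}. Our result therefore says that a sweepout can be made to look like a random harmonic at every parameter value, and that no sweepout does better.

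The main difficulty is in the lower bound, where orthogonality to polynomials of low degree is not enough. For large $d$, the striped function $\mathrm{sign}\cos(\sqrt d\,x_1)$ on Gaussian space has almost all of its Hermite weight in degrees $(1-o(1))d$ and above, while its normalized perimeter is only about $\sqrt{2d/\pi}$. To exclude such sets, we find a member of the sweepout that is almost uncorrelated with the \emph{nonlinear} functions $\cos f$, simultaneously for all polynomials $f$ of degree below $d$ and bounded norm. We then express its low-degree part through finitely many asymptotically Gaussian polynomials and condition on those of degree below $d$. A sharp Gaussian inequality applies to the remaining ones.

\section{Preliminary}

Throughout, $n\ge3$ and $|\cdot|$ denotes the volume of a sphere or ball in its own dimension. Let $X,Y$ be independent standard Gaussian vectors in $\R^n$ and put
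\[
X_\theta=X\cos\theta+Y\sin\theta .
\]
For functions on $\R^n$ we write $\ip fg=\E[f(X)g(X)]$ and $\|f\|=\ip ff^{1/2}$. For tensors the same symbols denote the Euclidean inner product and norm. A function on $S^{n-1}$ is identified with its homogeneous extension of degree zero.

The Ornstein--Uhlenbeck operator $U_\rho$, $0\le\rho\le1$, is defined by $U_{\cos\theta}f(X)=\E[f(X_\theta)\mid X]$. It multiplies the $k$-th Hermite chaos by $\rho^k$.

\subsection{Sweepouts and Widths}

Let $\Omega$ be $S^{n-1}$ or the unit ball $B^n$. Every codimension-one cycle mod $2$ in $\Omega$ (relative cycle for the ball) bounds exactly two complementary sets of finite perimeter. The boundary map is a double cover of the space of cycles, and its class generates the mod $2$ cohomology ring of that space; see \cite{lmn,mn21}. Thus the usual definition of the widths takes the following form.

For $u:\Omega\to\{-1,1\}$, let $\Per(u)$ be the perimeter of $\{u=1\}$, taken in the interior when $\Omega=B^n$.

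\begin{definition}
An \emph{odd $p$-family} consists of a double cover $\tilde Z\to Z$ of a finite complex and a continuous map $z\mapsto u_z$ from $\tilde Z$ to $L^1(\Omega;\{-1,1\})$, subject to two conditions. The class $\xi\in H^1(Z;\mathbb Z_2)$ of the cover satisfies $\xi^p\ne0$, and $u_{-z}=-u_z$, where $z\mapsto-z$ is the deck transformation.

The family is a \emph{$p$-sweepout} if the perimeters are finite and do not concentrate, that is, the perimeter inside a ball of radius $r$ tends to zero as $r\downarrow0$, uniformly in $z$ and in the ball. The $p$-width is
\[
\omega_p(\Omega)=\inf\ \sup_z\ \Per(u_z),
\]
where the infimum is over all $p$-sweepouts.
\end{definition}

We use the condition $\xi^p\neq0$ only through the Borsuk--Ulam property: every continuous odd map $\tilde Z\to\R^p$ has a zero. Indeed, such a map is a section of a vector bundle over $Z$ with top Stiefel--Whitney class $\xi^p$. The normalized widths are
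\[
w_n(p)=\frac{\omega_p(S^{n-1})}{|S^{n-2}|},\qquad b_n(p)=\frac{\omega_p(B^n)}{|B^{n-1}|}.
\]

\subsection{Gaussian Polynomials}

We recall some standard facts from \cite{np}. Each element of the $k$-th chaos has the form $f=I_k(\tau)$ for a unique symmetric tensor $\tau\in(\R^n)^{\otimes k}$, and $\ip{I_k(\tau)}{I_k(\tau')}=k!\ip\tau{\tau'}$. If $\tau$ is traceless then $I_k(\tau)(x)=\ip\tau{x^{\otimes k}}$ is a homogeneous harmonic polynomial.

The product formula implies that, for symmetric tensors $\sigma,\sigma'$ of orders $a$ and $k-a$,
\begin{equation}
\ip{I_k(\tau)}{I_a(\sigma)I_{k-a}(\sigma')}=k!\,\ip\tau{\sigma\otimes\sigma'}.\label{eq:product}
\end{equation}
By hypercontractivity, all $L^q$ norms with $2\le q<\infty$ are equivalent on polynomials of a given degree, with constants independent of $n$.

For $f=I_k(\tau)$ with $k\ge2$, put
\[
\kappa(f)=\max\bigl\{\ip\tau{\sigma\otimes\sigma'}:\ 1\le a<k,\ \sigma\in(\R^n)^{\otimes a},\ \sigma'\in(\R^n)^{\otimes(k-a)},\ \|\sigma\|=\|\sigma'\|=1\bigr\}.
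\]
This is the largest operator norm of a flattening of $\tau$ into a matrix. For $k=1$ put $\kappa(f)=0$.

\begin{definition}
Let $F_i=(F_{i,1},\dots,F_{i,m})$, $i=1,2,\dots$, be polynomial maps $\R^{n_i}\to\R^m$. The sequence is \emph{regular with degrees $k_1,\dots,k_m\ge1$} if $F_{i,j}$ belongs to the $k_j$-th chaos and, as $i\to\infty$,
\[
\kappa(F_{i,j})\to0,\qquad \ip{F_{i,j}}{F_{i,l}}\to\delta_{jl}.
\]
\end{definition}

We need the following two known results. In the first, $\tau\otimes_a\tau$ is the contraction of $\tau$ with itself over $a$ indices.

\begin{proposition}[Nualart--Peccati \cite{nualart}, Peccati--Tudor \cite{pt}; see {\cite[Chs.~5--6]{np}}]\label{prop:clt}
Consider a sequence of random vectors $(I_{k_j}(\tau_{i,j}))_{j\le m}$ with $m$ and the $k_j$ fixed. Assume that the covariance matrices converge to $\Sigma$, and that $\|\tau_{i,j}\otimes_a\tau_{i,j}\|\to0$ for all $j$ and $1\le a<k_j$. Then the vectors converge in law to $N(0,\Sigma)$.
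\end{proposition}

\begin{proposition}[Borell \cite{borell}; see {\cite[Sect.~4]{moo}} for this form]\label{prop:borell}
In any dimension, if $\varphi$ takes values in $[-1,1]$ and has Gaussian mean zero, then $\ip\varphi{U_\rho\varphi}\le\frac2\pi\arcsin\rho$ for $0\le\rho\le1$.
\end{proposition}

\section{Exact Asymptotics for the Round Sphere}

We start with the upper bound.

\begin{theorem}\label{thm:upper}
For every integer $d\ge1$ and every $\ep>0$ there is $c>0$ such that
\[
w_n(p)\le\sqrt d+\ep\qquad\text{for all $n\ge3$ and $1\le p\le cn^d$.}
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The sweepout consists of the nodal sets of a random subspace of the spherical harmonics of degree $d$. This subspace has dimension proportional to that of the full eigenspace. Giving up a constant factor in the number of parameters thus lowers the maximal area from $d$ to nearly $\sqrt d$.

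The matching lower bound is our main result. It applies to arbitrary sweepouts, with no algebraic structure.

\begin{theorem}\label{thm:lower}
For every integer $d\ge1$ and every $\ep>0$ there is $K<\infty$ such that, for all $n\ge3$ and $p\ge Kn^{d-1}$, every odd $p$-family on $S^{n-1}$ satisfies
\[
\sup_z\Per(u_z)\ge(\sqrt d-\ep)\,|S^{n-2}|.
\]
In particular $w_n(p)\ge\sqrt d-\ep$.
\end{theorem}

Section~\ref{sec:outline} explains the argument, and Appendix~\ref{app:lower} contains the complete proof. Together, the two theorems give the asymptotics.

\begin{corollary}\label{cor:main}
Fix $d\ge1$. If $p_n/n^{d-1}\to\infty$ and $p_n/n^d\to0$, then $w_n(p_n)\to\sqrt d$. In particular, for every non-integer $\alpha>0$,
\[
\lim_{n\to\infty}\frac{\omega_{\lfloor n^\alpha\rfloor}(S^{n-1})}{|S^{n-2}|}=\sqrt{\lceil\alpha\rceil}.
\]
\end{corollary}

The second step of this staircase is $\sqrt2$, the limiting normalized area of the minimal Clifford hypersurfaces. On $S^2$ every width is an integer multiple of the length of the equator \cite{cm}. The corollary shows that this fails in high dimensions.

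The result can also be stated in terms of the linear spectrum $0=\lambda_0<\lambda_1\le\cdots$ of $S^{n-1}$. For $p_n$ as in Corollary~\ref{cor:main} and large $n$, we have $\lambda_{p_n}=d(d+n-2)$. Since $|S^{n-2}|/|S^{n-1}|\sim\sqrt{n/2\pi}$, it follows that
\begin{equation}
\omega_{p_n}(S^{n-1})=(1+o(1))\,|S^{n-1}|\sqrt{\frac{\lambda_{p_n}}{2\pi}}.\label{eq:spectral}
\end{equation}

Two regimes are not settled here. When $p\asymp n^d$, the theorems place $w_n(p)$ between $\sqrt d-o(1)$ and $\sqrt{d+1}+o(1)$, but do not describe the transition. They also do not cover the limit $p\to\infty$ in fixed dimension. Extrapolating \eqref{eq:spectral} suggests that the constant in the Weyl law of \cite{lmn} for $N$-manifolds is asymptotic to $\sqrt{N/e}$, but we have not proved this.

\section{Exact Asymptotics for the Euclidean Ball}

We next turn to the unit ball, which is the setting of \cite{guth}. Its normalized widths follow the same staircase.

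\begin{theorem}\label{thm:ball}
For every integer $d\ge1$ and every $\ep>0$ there are $c>0$ and $K<\infty$ such that, for all $n\ge3$ and $p\ge1$,
\[
b_n(p)\le\sqrt d+\ep\ \text{ if }p\le cn^d,\qquad b_n(p)\ge\sqrt d-\ep\ \text{ if }p\ge Kn^{d-1}.
\]
Hence $b_n(\lfloor n^\alpha\rfloor)\to\sqrt{\lceil\alpha\rceil}$ for every non-integer $\alpha>0$.
\end{theorem}

The upper bound comes from cones over the sweepouts of Theorem~\ref{thm:upper}. The lower bound comes from lifting a sweepout of $B^n$ to $S^{n+1}$. The details are in Appendix~\ref{app:ball}.

\section{Proof Outline of Theorem \ref{thm:lower}}\label{sec:outline}

The proof combines three statements. The first selects a member of the family.

\begin{lemma}\label{lem:select}
For every $d\ge1$ and $\delta\in(0,1)$ there is $K$ with the following property. If $p\ge Kn^{d-1}$, then every odd $p$-family on $S^{n-1}$ has a member $u$ such that
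\[
|\ip u{\cos f}|\le2\delta\qquad\text{for all polynomials $f$ with $\deg f<d$ and $\|f\|\le1/\delta$.}
\]
\end{lemma}

The functions $\cos f$ span an infinite-dimensional space when $d\ge2$, but their metric entropy is only $O(n^{d-1})$. This is enough for the Borsuk--Ulam argument once we apply a random projection.

The second statement improves Borell's inequality for the selected functions by replacing $\rho$ with $\rho^d$.

\begin{lemma}\label{lem:stability}
Fix $d\ge1$, and let $u_i:\R^{n_i}\to[-1,1]$ be measurable. Suppose that, for every $R<\infty$,
\begin{equation}
\sup\{|\ip{u_i}{\cos f}|:\ \deg f<d,\ \|f\|\le R\}\to0.\label{eq:hyp}
\end{equation}
Then, for every $\rho\in(0,1)$,
\[
\limsup_{i\to\infty}\ \ip{u_i}{U_\rho u_i}\le\frac2\pi\arcsin(\rho^d).
\]
\end{lemma}

To see why this holds, suppose that $u=\psi(F_1,\dots,F_m)$, where the $F_j$ are polynomials that behave like independent Gaussian variables. Noise of correlation $\rho$ on the input acts on $F_j$ as noise of correlation $\rho^{\deg F_j}$. Condition \eqref{eq:hyp} says that $u$ has mean zero given the $F_j$ of degree below $d$. All other $F_j$ have correlation at most $\rho^d$, so Proposition~\ref{prop:borell} applies to them. Appendix~\ref{app:poly} provides the decomposition that reduces the general case to this one.

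The third statement is Ledoux's inequality \cite{ledoux}, normalized for the sphere. Hemispheres attain equality.

\begin{lemma}\label{lem:ledoux}
Let $u:S^{n-1}\to\{-1,1\}$ have finite perimeter. For $0<\theta<\pi/2$,
\[
\ip u{U_{\cos\theta}u}\ge1-\frac{2\theta}\pi\cdot\frac{\Per(u)}{|S^{n-2}|}.
\]
\end{lemma}

Comparing the last two lemmas, the normalized perimeter of the selected member is asymptotically at least $\arccos(\cos^d\theta)/\theta$. This tends to $\sqrt d$ as $\theta\downarrow0$.

\appendices

\section{Limit Theorem and Decomposition for Gaussian Polynomials}\label{app:poly}

We first record the joint limit of a regular sequence at correlated inputs.

\begin{lemma}\label{lem:process}
Let $(F_i)$ be regular with degrees $k_1,\dots,k_m$. The finite-dimensional distributions of $\theta\mapsto F_i(X_\theta)$ converge, together with all moments, to those of the centered Gaussian process $G(\theta)\in\R^m$ with
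\[
\E[G_j(\theta)G_l(\theta')]=\delta_{jl}\cos^{k_j}(\theta-\theta').
\]
\end{lemma}

\begin{proof}
Let $f=I_k(\tau)$, and let $M$ be the flattening of $\tau$ with $a$ row indices. Then
\[
\|\tau\otimes_a\tau\|=\|M^{\mathsf T}M\|_{\mathrm{HS}}\le\|M\|_{\mathrm{op}}\|M\|_{\mathrm{HS}}\le\kappa(f)\|\tau\|.
\]
As a function of $(X,Y)$, the variable $f(X_\theta)$ equals $I_k(J_\theta^{\otimes k}\tau)$, where $J_\theta x=(x\cos\theta,x\sin\theta)$. Since $J_\theta$ is an isometry, the contraction norms are unchanged. Moreover,
\[
\E[F_{i,j}(X_\theta)F_{i,l}(X_{\theta'})]=\cos^{k_j}(\theta-\theta')\ip{F_{i,j}}{F_{i,l}}.
\]
Proposition~\ref{prop:clt} gives convergence in law. Hypercontractivity bounds all moments, so the moments converge too.
\end{proof}

The next lemma is a qualitative form of the decomposition theorem of De and Servedio \cite{ds}; Kane \cite{kane17} proved a related structure theorem. We include a short proof of the version that we need.

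\begin{lemma}\label{lem:decomp}
Fix $D\ge1$ and $\eta>0$. Let $g_i$ be polynomials on $\R^{n_i}$ with $\deg g_i\le D$ and $\|g_i\|\le1$. Along a subsequence, there are a regular sequence $F_i:\R^{n_i}\to\R^m$ and a polynomial $P$ on $\R^m$, independent of $i$, such that $\|g_i-P(F_i)\|\le\eta$.
\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter $\mathcal U$ on the index set. Let $\mathcal P_k$ be the space of $L^2$-bounded sequences of polynomials of degree at most $k$. We give it the inner product $\lim_{\mathcal U}\ip{f_i}{f_i'}$ and divide by the null sequences. This ultraproduct is a Hilbert space.

It splits orthogonally as $\mathcal P_k=\mathcal C_0\oplus\dots\oplus\mathcal C_k$, where $\mathcal C_j$ is represented by sequences in the $j$-th chaos. By hypercontractivity, multiplication is a continuous bilinear map $\mathcal P_a\times\mathcal P_b\to\mathcal P_{a+b}$.

For $k\ge1$, call $f\in\mathcal C_k$ \emph{primitive of degree $k$} if it is orthogonal to every product $hh'$ with $h\in\mathcal C_a$, $h'\in\mathcal C_{k-a}$ and $1\le a<k$. The primitive elements of degree $k$ form a linear space.

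A primitive element $(f_i)$ satisfies $\lim_{\mathcal U}\kappa(f_i)=0$. This is clear for $k=1$. For $k\ge2$, choose $a_i,\sigma_i,\sigma_i'$ attaining $\kappa(f_i)$. The value $a_i=a$ is constant on a set in $\mathcal U$. Symmetrizing $\sigma_i$ and $\sigma_i'$ does not increase their norms or change their pairing with the symmetric tensor of $f_i$. By \eqref{eq:product},
\[
k!\lim_{\mathcal U}\kappa(f_i)=\lim_{\mathcal U}\ip{f_i}{I_a(\sigma_i)I_{k-a}(\sigma_i')}=0.
\]

Let $\mathcal A_k\subset\mathcal P_k$ be the closed span of all products of primitive elements with total degree at most $k$, including the empty product. We show by induction that $\mathcal A_k=\mathcal P_k$. The case $k=0$ is trivial.

Let $k\ge1$, and let $f\in\mathcal P_k$ be orthogonal to $\mathcal A_k$. Since $\mathcal A_k\supset\mathcal A_{k-1}=\mathcal P_{k-1}$, we have $f\in\mathcal C_k$. For $1\le a<k$, continuity of multiplication shows that $\mathcal A_k$ contains every product of an element of $\mathcal A_a=\mathcal P_a$ and an element of $\mathcal A_{k-a}=\mathcal P_{k-a}$. Hence $f$ is primitive. But then $f\in\mathcal A_k$, so $f=0$.

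It follows that $(g_i)$ is within $\eta/2$ of a polynomial in finitely many primitive elements. In each degree, choose an orthonormal basis of their span and rewrite the polynomial in these bases. We obtain $P$ and $F_i$ with
\[
\lim_{\mathcal U}\|g_i-P(F_i)\|\le\eta/2,\qquad \lim_{\mathcal U}\kappa(F_{i,j})=0,\qquad \lim_{\mathcal U}\ip{F_{i,j}}{F_{i,l}}=\delta_{jl}.
\]
There are finitely many limits here, and every set in $\mathcal U$ is infinite. So they are all ordinary limits along one subsequence.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Let $\mathcal H_{n,d}$ be the space of homogeneous harmonic polynomials of degree $d$ on $\R^n$. We identify it with the space of traceless symmetric tensors. Its dimension is $(1+o(1))n^d/d!$ as $n\to\infty$. For $f\in\mathcal H_{n,d}\setminus\{0\}$, let $A(f)$ be the $(n-2)$-dimensional measure of $\{f=0\}\cap S^{n-1}$, divided by $|S^{n-2}|$.

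We first show that a small value of $\kappa$ forces the nodal area to be close to $\sqrt d$. Kane \cite{kane11} also bounds Gaussian surface area by counting zeros along $X_\theta$.

\begin{lemma}\label{lem:nodal}
For every $d\ge1$ and $\ep>0$ there is $\eta>0$ such that, for all $n\ge3$, every nonzero $f\in\mathcal H_{n,d}$ with $\kappa(f)\le\eta\|f\|$ satisfies $A(f)\le\sqrt d+\ep$.
\end{lemma}

\begin{proof}
Otherwise there are $f_i\in\mathcal H_{n_i,d}$ with $\|f_i\|=1$, $\kappa(f_i)\to0$ and $A(f_i)>\sqrt d+\ep$. This sequence is regular with degree $d$.

As $\theta$ runs over $[0,2\pi)$, the point $X_\theta/|X_\theta|$ traverses a uniformly random great circle once. The nodal set is semialgebraic of dimension at most $n_i-2$, hence rectifiable. Crofton's formula \cite[3.2.48]{federer} and the homogeneity of $f_i$ give
\begin{equation}
A(f_i)=\tfrac12\,\E\,\#\{\theta\in[0,2\pi):f_i(X_\theta)=0\}.\label{eq:crofton}
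\end{equation}
The function $\theta\mapsto f_i(X_\theta)$ is almost surely a nonzero trigonometric polynomial of degree at most $d$. It therefore has at most $2d$ zeros.

Its coefficients are fixed linear combinations of its values at $2d+1$ distinct points. By Lemma~\ref{lem:process}, they converge in law to the coefficients of the stationary Gaussian trigonometric polynomial $G$ with covariance $\cos^d(\theta-\theta')$.

We have $\E G(0)^2=1$ and $\E G'(0)^2=d$. By Bulinskaya's lemma, all zeros of $G$ are almost surely simple. By Rice's formula, their expected number is $2\pi\cdot\sqrt d/\pi=2\sqrt d$; see \cite{aw} for both facts.

The number of zeros is locally constant near a trigonometric polynomial whose zeros are all simple. Since it is also bounded by $2d$, the expectations in \eqref{eq:crofton} converge. Thus $A(f_i)\to\sqrt d$, a contradiction.
\end{proof}

We next find a large subspace on which $\kappa$ is uniformly small. This is a standard Dvoretzky-type argument, as used for highly entangled subspaces in \cite{hlw}.

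\begin{lemma}\label{lem:subspace}
Fix $d\ge1$ and $\eta\in(0,1)$. For all large $n$ there is a subspace $V\subset\mathcal H_{n,d}$ of dimension $q=\lfloor\eta^2\dim\mathcal H_{n,d}/16\rfloor$ such that $\kappa(f)\le\eta\|f\|$ for all $f\in V$.
\end{lemma}

\begin{proof}
We may assume that $d\ge2$. Put $N=\dim\mathcal H_{n,d}$. Let $V$ be a uniformly random $q$-dimensional subspace of $\mathcal H_{n,d}$, and let $\Pi$ be the orthogonal projection of $(\R^n)^{\otimes d}$ onto $V$. For a fixed unit tensor $v$,
\[
\Pr\bigl[\|\Pi v\|>2\sqrt{q/N}\bigr]\le2e^{-c_0q}
\]
with an absolute constant $c_0>0$ \cite[Lemma 5.3.2]{vershynin}.

For each $1\le a<d$, take a $1/4$-net of the unit sphere of $(\R^n)^{\otimes a}$ with at most $9^{n^a}$ points. There are at most $(d-1)9^{2n^{d-1}}$ tensors $\sigma\otimes\sigma'$ of order $d$ with both factors in these nets. Since $q$ has order $n^d$, for large $n$ some $V$ satisfies $\|\Pi(\sigma\otimes\sigma')\|\le2\sqrt{q/N}$ for all of them.

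By bilinearity, the supremum of $\|\Pi(\sigma\otimes\sigma')\|$ over all unit $\sigma,\sigma'$ is at most twice the maximum over the nets. It is therefore at most $4\sqrt{q/N}\le\eta$. For $f=I_d(\tau)\in V$ we conclude that
\[
\ip\tau{\sigma\otimes\sigma'}=\ip\tau{\Pi(\sigma\otimes\sigma')}\le\eta\|\tau\|\le\eta\|f\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $\eta\in(0,1)$ from Lemma~\ref{lem:nodal} and $V$ from Lemma~\ref{lem:subspace}. There are $c>0$ and $n_0$ such that $\dim V\ge cn^d+1$ for $n\ge n_0$. Decrease $c$ so that $cn_0^d<1$. The claim is then vacuous for $n<n_0$.

For $p\le cn^d$, let $\tilde Z$ be the unit sphere of a $(p+1)$-dimensional subspace of $V$. It is the standard double cover of $\R\mathrm P^p$, so $\xi^p\ne0$. Put $u_f=\mathrm{sign}\,f$ for $f\in\tilde Z$. This map is odd. It is continuous in $L^1$ because the zero set of each $f$ is null.

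By Crofton's formula, the nodal area inside a ball of radius $r$ is at most $d\,|S^{n-2}|$ times the probability that a random great circle meets that ball. This probability tends to zero with $r$, so the family is a $p$-sweepout.

Finally, the reduced boundary of $\{f>0\}$ lies in $\{f=0\}$. Hence
\[
\Per(u_f)\le A(f)\,|S^{n-2}|\le(\sqrt d+\ep)\,|S^{n-2}|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We prove the three lemmas of Section~\ref{sec:outline} and then combine them. The dimension reduction in the first proof is in the spirit of the low $M^*$ estimate \cite{ptj}.

\begin{proof}[Proof of Lemma \ref{lem:select}]
The polynomials of degree below $d$ form a space of dimension $N\le(n+1)^{d-1}$. Its ball of radius $1/\delta$ in $L^2$ has a $\delta$-net $\mathcal N$ with at most $(3/\delta^2)^N$ elements. Let $\mathcal G=\{\cos f:f\in\mathcal N\}$, which is a subset of the unit ball of $L^2$. The cosine is $1$-Lipschitz and $\|u_z\|=1$. It thus suffices to find $z$ with $|\ip{u_z}g|\le\delta$ for all $g\in\mathcal G$.

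Apply the Johnson--Lindenstrauss lemma \cite[Theorem 5.3.1]{vershynin} to $\mathcal G\cup(-\mathcal G)$ and use polarization. If $p\ge C\delta^{-4}\log(2\#\mathcal G)$ for a suitable absolute constant $C$, we obtain a linear map $\Lambda:\mathrm{span}\,\mathcal G\to\R^p$ such that
\begin{equation}
|\Lambda g\cdot\Lambda g'-\ip g{g'}|\le\delta^2/2\qquad(g,g'\in\mathcal G).\label{eq:jl}
\end{equation}
The condition on $p$ holds when $p\ge Kn^{d-1}$ with $K=K(d,\delta)$ large enough.

Suppose that no suitable $z$ exists. Let $t(s)=\mathrm{sign}(s)\max\{|s|-\delta,0\}$ and define
\[
h_z=\frac{\sum_{g\in\mathcal G}t(\ip{u_z}g)\,g}{\sum_{g\in\mathcal G}|t(\ip{u_z}g)|}.
\]
The denominator never vanishes, so $z\mapsto h_z$ is continuous and odd. We have $\ip{u_z}{h_z}\ge\delta$, and hence $\|h_z\|\ge\delta$.

The coefficients of $h_z$ have absolute values summing to one. Therefore \eqref{eq:jl} gives
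\[
|\Lambda h_z|^2\ge\|h_z\|^2-\delta^2/2>0.
\]
So $z\mapsto\Lambda h_z$ is a continuous odd map to $\R^p$ without a zero. This contradicts the Borsuk--Ulam property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
Pass to a subsequence along which $\ip{u_i}{U_\rho u_i}$ converges to its upper limit $s$. Fix $D\ge1$ and $\eta>0$.

\emph{Step 1: approximation.} Let $g_i$ be the orthogonal projection of $u_i$ onto the polynomials of degree at most $D$. By Lemma~\ref{lem:decomp}, after passing to a further subsequence, we have $\|g_i-v_i\|\le\eta$ for $v_i=P(F_i)$. Here $(F_i)$ is regular with some degrees $k_1,\dots,k_m$. Consequently
\[
\|U_{\sqrt\rho}(u_i-v_i)\|\le\|U_{\sqrt\rho}(u_i-g_i)\|+\|g_i-v_i\|\le\rho^{D/2}+\eta.
\]
Squaring and expanding gives
\begin{equation}
\ip{u_i}{U_\rho u_i}\le2\ip{u_i}{U_\rho v_i}-\ip{v_i}{U_\rho v_i}+(\rho^{D/2}+\eta)^2.\label{eq:expand}
\end{equation}

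\emph{Step 2: passage to the limit.} On $L^2$ of the standard Gaussian measure on $\R^m$, let $\mathcal T_\rho$ be the operator that multiplies the Hermite polynomial with multi-index $\beta$ by $\rho^{\sum_jk_j\beta_j}$. It is the Ornstein--Uhlenbeck operator with correlation $\rho^{k_j}$ in the $j$-th coordinate. It is positive semidefinite, maps polynomials to polynomials, and satisfies $\mathcal T_\rho^2=\mathcal T_{\rho^2}$.

By Lemma~\ref{lem:process}, for all polynomials $Q,Q'$ on $\R^m$ and all $r\in(0,1]$,
\begin{equation}
\ip{Q(F_i)}{U_rQ'(F_i)}\to\ip Q{\mathcal T_rQ'}.\label{eq:forms}
\end{equation}
Using \eqref{eq:forms} with $r=\rho^2$, $r=\rho$ and $r=1$, we obtain
\begin{equation}
\|U_\rho v_i-(\mathcal T_\rho P)(F_i)\|^2\to\ip P{\mathcal T_{\rho^2}P}-2\|\mathcal T_\rho P\|^2+\|\mathcal T_\rho P\|^2=0.\label{eq:intertwine}
\end{equation}

Pass to a subsequence along which $(u_i(X),F_i(X))$ converges in law to a pair $(W,G)$. Then $|W|\le1$, and $G$ is standard Gaussian in $\R^m$. Define $\psi:\R^m\to[-1,1]$ by $\psi(G)=\E[W\mid G]$.

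All moments of $F_i$ are bounded, so \eqref{eq:intertwine} gives $\ip{u_i}{U_\rho v_i}\to\ip\psi{\mathcal T_\rho P}$. Taking limits in \eqref{eq:expand} and using $\ip{\psi-P}{\mathcal T_\rho(\psi-P)}\ge0$, we find
\begin{equation}
s\le\ip\psi{\mathcal T_\rho\psi}+(\rho^{D/2}+\eta)^2.\label{eq:limit}
\end{equation}

\emph{Step 3: conditioning on the low degrees.} Split $G=(G^{\mathrm{lo}},G^{\mathrm{hi}})$ and $F_i=(F_i^{\mathrm{lo}},F_i^{\mathrm{hi}})$ according to whether $k_j<d$ or $k_j\ge d$. Either part may be empty.

For a fixed vector $t$ and a fixed $b\in\R$, the polynomial $t\cdot F_i^{\mathrm{lo}}+b$ has degree below $d$ and bounded norm. By \eqref{eq:hyp},
\[
\E[W\cos(t\cdot G^{\mathrm{lo}}+b)]=0\qquad\text{for all $t$ and $b$.}
\]
Uniqueness of the Fourier transform gives $\E[W\mid G^{\mathrm{lo}}]=0$. In other words, $\psi(x,\cdot)$ has Gaussian mean zero for almost every $x$.

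Each eigenvalue of $\mathcal T_\rho$ satisfies
\[
\rho^{\sum_jk_j\beta_j}\le(\rho^d)^{\sum_{j:k_j\ge d}\beta_j}.
\]
The right side is the corresponding eigenvalue of $U_{\rho^d}$ acting on the high coordinates only. Proposition~\ref{prop:borell}, applied to $\psi(x,\cdot)$ for each $x$, now gives
\[
\ip\psi{\mathcal T_\rho\psi}\le\E\bigl[\ip{\psi(G^{\mathrm{lo}},\cdot)}{U_{\rho^d}\psi(G^{\mathrm{lo}},\cdot)}\bigr]\le\frac2\pi\arcsin(\rho^d).
\]
We insert this in \eqref{eq:limit}. Since $s$ does not depend on $D$ or $\eta$, we may let $D\to\infty$ and $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ledoux}]
Let $h$ be smooth on $S^{n-1}$. Almost surely the path $X_t$ avoids the origin. For each $t$, the vectors $X_t$ and $\mathrm dX_t/\mathrm dt$ are independent standard Gaussians. Therefore
\[
\E|h(X_\theta)-h(X)|\le\int_0^\theta\E\Bigl|\nabla h(X_t)\cdot\frac{\mathrm dX_t}{\mathrm dt}\Bigr|\,\mathrm dt=\theta\sqrt{\frac2\pi}\,\E|\nabla h(X)|.
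\]
We have
\[
\E|X|^{-1}=\frac{\Gamma(\frac{n-1}2)}{\sqrt2\,\Gamma(\frac n2)},\qquad\frac{|S^{n-2}|}{|S^{n-1}|}=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)}.
\]
By homogeneity, it follows that
\[
\E|\nabla h(X)|=\frac{\E|X|^{-1}}{|S^{n-1}|}\int_{S^{n-1}}|\nabla h|=\frac1{\sqrt{2\pi}\,|S^{n-2}|}\int_{S^{n-1}}|\nabla h|.
\]
Choose smooth functions $h$ converging in $L^1$ to the indicator of $\{u=1\}$, with $\int|\nabla h|\to\Per(u)$. In the limit,
\[
\Pr[u(X_\theta)\ne u(X)]\le\frac\theta\pi\cdot\frac{\Per(u)}{|S^{n-2}|}.
\]
The lemma follows because $\ip u{U_{\cos\theta}u}=1-2\Pr[u(X_\theta)\ne u(X)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that the theorem fails for some $d$ and $\ep$. For each $i\ge2$, take a counterexample with $K$ equal to the constant of Lemma~\ref{lem:select} for $\delta=1/i$. That lemma gives functions $u_i:S^{n_i-1}\to\{-1,1\}$ that satisfy \eqref{eq:hyp} and
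\[
\Per(u_i)\le(\sqrt d-\ep)\,|S^{n_i-2}|.
\]
By Lemmas~\ref{lem:stability} and~\ref{lem:ledoux}, for every $\theta\in(0,\pi/2)$,
\[
1-\frac{2\theta}\pi(\sqrt d-\ep)\le\frac2\pi\arcsin(\cos^d\theta)=1-\frac2\pi\arccos(\cos^d\theta).
\]
Thus $\sqrt d-\ep\ge\arccos(\cos^d\theta)/\theta$. Since $\cos^d\theta=1-d\theta^2/2+O(\theta^4)$, the right side tends to $\sqrt d$ as $\theta\downarrow0$. This is a contradiction.
\end{proof}

\section{Proofs for the Euclidean Ball}\label{app:ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
For the upper bound, take the family $f\mapsto\mathrm{sign}\,f$ from the proof of Theorem~\ref{thm:upper} and view it on $B^n$. It is again an odd $p$-family. By the Euclidean Crofton formula, the zero set of a nonzero polynomial of degree $d$ has area $O_{n,d}(r^{n-1})$ in any ball of radius $r$. So the family is a $p$-sweepout.

The zero set of $f$ in $B^n$ is the cone over its nodal set in $S^{n-1}$. Its area is
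\[
\frac{A(f)\,|S^{n-2}|}{n-1}=A(f)\,|B^{n-1}|\le(\sqrt d+\ep)\,|B^{n-1}|.
\]

For the lower bound, let $\varpi:S^{n+1}\to B^n$ be the projection onto the first $n$ coordinates. It is $1$-Lipschitz. By Archimedes' theorem, it maps the uniform probability measure on $S^{n+1}$ to the uniform probability measure on $B^n$. If $(u_z)$ is a $p$-sweepout of $B^n$, then $(u_z\circ\varpi)$ is therefore an odd $p$-family on $S^{n+1}$.

Approximate the indicator of $\{u_z=1\}$ in $L^1$ by functions $h$, smooth on the closed ball, with $\int_{B^n}|\nabla h|\to\Per(u_z)$. We have $|\nabla(h\circ\varpi)|\le|\nabla h|\circ\varpi$. Lower semicontinuity of the perimeter gives
\[
\frac{\Per(u_z\circ\varpi)}{|S^{n+1}|}\le\frac{\Per(u_z)}{|B^n|}.
\]
Since $|S^{n+1}|=2\pi|B^n|$ and $|S^n|=2\pi|B^{n-1}|$, this is the same as
\[
\frac{\Per(u_z\circ\varpi)}{|S^n|}\le\frac{\Per(u_z)}{|B^{n-1}|}.
\]
Theorem~\ref{thm:lower}, applied with $n+2$ in place of $n$, yields $b_n(p)\ge\sqrt d-\ep$ for $p\ge K(n+2)^{d-1}$. Replacing $K$ by $2^{d-1}K$ finishes the proof.
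\end{proof}

\end{document}
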